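\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm}
\usepackage{tikz}

\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Approximating Maximum Independent Set for Rectangles\\ by Cutting Each Chain Once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Mitchell's theorem that maximum independent set for axis-aligned rectangles can be approximated within a constant factor in polynomial time. The proof yields the factor $2+\eps$, the best one known. We group the rectangles of an optimal solution into short monotone chains, and then partition the plane recursively so that each chain is cut only once, and so loses at most one rectangle. No fences or charging scheme are needed.
\end{abstract}

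\section{Introduction}

In the \emph{maximum independent set of rectangles} (MISR) problem, the input is a set $\mathcal R$ of $n$ axis-aligned rectangles, and the task is to select as many as possible with pairwise disjoint interiors. The problem is NP-hard~\cite{FPT,IA}. It has approximation schemes that run in quasipolynomial time~\cite{AW,CE}, but for over a decade the best factor attained in polynomial time was $O(\log\log n)$~\cite{CC}.

Mitchell~\cite{M} obtained the first constant factor: $10$ originally, then $4$ and $10/3$, with an outline of $3+\eps$. His proof partitions the plane recursively into faces of constant complexity. It shields some rectangles of the optimum by segments called fences, and charges the rectangles it destroys to the corners of shielded ones. G\'alvez, Khan, Mari, M\"omke, Pittu, and Wiese~\cite{G} gave a simpler analysis with factor~$6$, which is the simplest self-contained proof we know of. It uses a classification of rectangles by nesting, fences, a partitioning lemma for horizontally convex polygons with at most $26$ edges, and a fractional charging scheme. With bent fences, a more general partitioning lemma, and more elaborate charging, they reach $2+\eps$. Grandoni, Husi\'c, Mari, and Tinguely~\cite{GHMT} extended the method to convex polygons with a bounded number of edge directions.

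Very recently, Gajjala, Raman, and Ray~\cite{GRR} showed that guillotine cuts alone cannot give a constant factor. They also gave a second $(2+\eps)$-approximation, running in time $n^{O(\eps^{-8})}$. Its recursion uses only guillotine cuts, but its leaf problems are solved by two substantial black boxes: the approximation scheme of Adamaszek and Wiese~\cite{AW} and a grouping result of Grandoni, Kratsch, and Wiese~\cite{GKW}.

\subsection*{Our Contribution}

We prove from first principles that MISR has a $(2+\eps)$-approximation running in time $n^{O(1/\eps)}$. The factor is that of~\cite{G}; our contribution is the proof, which rests on two ideas.

(1) The rectangles of the optimum are grouped into disjoint chains \emph{before} any cut is made. We show that any family of disjoint monotone polygons can be taken apart while cutting each polygon once (Lemma~\ref{lem:once}). The loss is then at most the number of chains, and this count replaces the charging scheme.

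(2) To keep the faces simple, we set aside the pieces of chains attached to the boundary of a face and take a balanced chord of the simple polygon that is left. Such a chord exists because the chords of a polygon are arranged as a tree. This replaces the partitioning lemmas, and it works in the same way for chains of every length.

Several ingredients are borrowed. The overall plan, the maximal expansion of rectangles, the corner argument in Claim~\ref{cl:links}, and the rule that nothing attached to an earlier cut may be crossed are Mitchell's~\cite{M}. The dynamic program is essentially that of~\cite{G}, as is the idea of letting about $1/\eps$ successive rectangles pay for one loss. Our links are the rectangle case of the ``seeing'' relation of~\cite{GHMT}, and rows of rectangles that lose one member per vertical cut are used in~\cite{GRR}. Lemma~\ref{lem:chord} is a variant of Chazelle's polygon cutting theorem~\cite{C}, and splitting a boundary evenly to keep it small is a standard device for building tree decompositions. Every statement we use is proved below.

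\section{Preliminaries}

Rectangles are closed and axis-aligned, and have positive area. Two regions \emph{overlap} if their interiors meet, and a set of rectangles is \emph{independent} if no two overlap. Replacing coordinates by their ranks preserves overlaps. We may therefore assume that the input consists of \emph{grid rectangles}, that is, rectangles with integer corners in $B=[0,2n]^2$.

A \emph{site} is the center of a unit grid cell of $B$, and $[X]$ denotes the set of sites in a region $X$. Two grid rectangles overlap exactly when they share a site.

\medskip
\noindent{\bf Polygons and chords.}\quad
A \emph{polygon} is always a closed, simple, orthogonal polygon, and $|Q|$ is the number of vertices of $Q$. A polygon has four more convex vertices than reflex vertices. Cutting vertically from each reflex vertex shows that $Q$ is a union of fewer than $|Q|/2$ rectangles. A polygon is \emph{monotone} if every vertical line that meets it does so in a single segment.

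A \emph{chord} of $Q$ is a vertical segment that has its endpoints on the boundary of $Q$ and otherwise lies in the interior. It divides $Q$ into two polygons, its \emph{sides}. If neither endpoint is a vertex, the sides have $|Q|+4$ vertices in total, so each has at most $|Q|$.

\medskip
\noindent{\bf Recursive partitions.}\quad
A \emph{$c$-partition} of $B$ is a finite binary tree of polygons, called \emph{faces}, with root $B$. Each internal face is the union of its two children, which do not overlap. Each face has at most $c$ vertices and has no site on its boundary.

\section{The Structure Theorem}

The geometric content of the paper is the following theorem. We derive the algorithm from it first, and prove it in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:structure}
Let $I$ be an independent set of $k$ grid rectangles, and let $t\ge 2$ be an integer. There is a $44t$-partition of $B$ in which at least $(1-1/t)(k-1)/2$ rectangles $R\in I$ can each be assigned to a leaf face $Q$ with $[R]\subseteq[Q]$, with at most $t$ rectangles assigned to any one leaf.
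\end{theorem}

\section{The Algorithm}

A \emph{subproblem} is the set of sites in a union of at most $22t$ grid rectangles. For a subproblem $S$, let $g(S)$ be the largest size of an independent set of at most $t$ input rectangles all of whose sites are in $S$; we find it by exhaustive search. In order of increasing $|S|$, we compute
\[
f(S)=\max\Big\{\,g(S),\ \max_{S_1,S_2}\big(f(S_1)+f(S_2)\big)\Big\},
\]
where $S_1,S_2$ range over the partitions of $S$ into two nonempty subproblems. With each value we store a set of rectangles attaining it. These sets are independent, because rectangles chosen for disjoint subproblems share no site. The output is the set stored for $[B]$. There are $n^{O(t)}$ subproblems, so the running time is $n^{O(t)}$.

Let $I$ be an optimal solution, of size $k$. If $k\le t$, then $g([B])=k$ and the output is optimal. Otherwise, take the partition given by Theorem~\ref{thm:structure}. Each face $Q$ is a union of at most $22t$ rectangles, and the sites in a rectangle, if there are any, are those of a grid rectangle. Thus $[Q]$ is a subproblem. If $Q$ is a leaf, then $g([Q])$ is at least the number of rectangles assigned to it. If $Q$ has children $Q_1,Q_2$, then $f([Q])\ge f([Q_1])+f([Q_2])$, trivially so if one child contains no site. Summing over the leaves and using $k>t$,
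\[
f([B])\ \ge\ \Big(1-\frac1t\Big)\frac{k-1}{2}\ \ge\ \Big(1-\frac1t\Big)^2\,\frac k2\ \ge\ \Big(1-\frac2t\Big)\frac k2 .
\]
The choice $t=2+\lceil 4/\eps\rceil$ gives the main theorem.

\begin{theorem}\label{thm:main}
For every $0<\eps\le 1$, MISR has a $(2+\eps)$-approximation algorithm with running time $n^{O(1/\eps)}$. In particular, it can be approximated within a constant factor in polynomial time.
\end{theorem}

\section{Proof of the Structure Theorem}\label{sec:proof}

Enlarge the rectangles of $I$, keeping them an independent set of grid rectangles, so that their total area is maximum. It suffices to prove the theorem for the enlarged set, which we again call $I$. Now every side of a rectangle either lies on the boundary of $B$ or \emph{abuts} another rectangle, meaning that they share a segment of positive length.

\medskip
\noindent{\bf Chains.}\quad
For $R\in I$, let $E(R)$ be the highest rectangle abutting its right side, and $U(R)$ the rightmost rectangle abutting its top side, when these exist. Let $z(R)$ be the northeast corner of $R$ shifted by $(\frac12,\frac12)$. Draw a \emph{right link} from $R$ to $E(R)$ if $E(R)$ exists and does not contain $z(R)$. Draw an \emph{up link} from $R$ to $U(R)$ if $U(R)$ exists and does not contain $z(R)$.

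\begin{claim}\label{cl:links}
There are at least $k-1$ links, and the right links form vertex-disjoint paths.
\end{claim}

\begin{proof}
If $E(R)$ and $U(R)$ both exist, they are different rectangles, so at most one contains $z(R)$. If just one exists, then $R$ touches the top or right side of $B$, so $z(R)$ is outside $B$. In both cases a link leaves $R$. If neither exists, then $R$ contains the northeast corner of $B$, and at most one rectangle does so.

Suppose there is a right link from $R$ to $E$. The top of $E$ is above the bottom of $R$, since they abut, and is not above the top of $R$, since $z(R)\notin E$. So $R$ contains the site immediately to the left of the northwest site of $E$, and $E$ determines $R$. Thus at most one right link enters each rectangle, and at most one leaves it. These links lead rightwards, so they form no cycle.
\end{proof}

Reflection in the line $y=x$ exchanges the two kinds of links, so we may assume that there are at least $(k-1)/2$ right links. Discard the up links, and also every $t$-th link along each path of right links. The number of links that remain is
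\begin{equation}\label{eq:links}
\ell\ \ge\ (1-1/t)(k-1)/2 .
\end{equation}
They divide $I$ into $m=k-\ell$ paths, each with between $1$ and $t$ rectangles. The rectangles of a path abut one after another from left to right. Their union is therefore a monotone polygon with at most $4t$ vertices, and \emph{a vertical line meets the interior of at most one of them}.

Choose distinct numbers $\delta_1,\dots,\delta_m\in(0,\frac12)$, and move every edge of the $j$-th union inward by $\delta_j$. Since the union has integer vertices, the result is a monotone polygon $C_j$ with the same number of vertices and the same sites. We call it a \emph{chain}. Its vertex coordinates are congruent to $\pm\delta_j$ modulo $1$, so the chains satisfy the hypotheses of the following lemma, with $s=4t$.

\begin{lemma}\label{lem:once}
Let $C_1,\dots,C_m$ be pairwise disjoint monotone polygons in the interior of $B$, each with at most $s$ vertices ($s\ge4$) and with no site on its boundary. Suppose that no vertical line contains vertices of two of them. Then there is an $11s$-partition of $B$ in which each $C_j$ is the union of two leaf faces, one on each side of a vertical line.
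\end{lemma}

Theorem~\ref{thm:structure} follows at once. In each path, discard the rectangle, if any, whose interior meets the line that divides its chain. Every other rectangle of the path has all of its sites in one of the two leaves, and we assign it to that leaf. At least $k-m=\ell$ rectangles are assigned, at most $t$ per leaf, and \eqref{eq:links} is the required bound. The rest of this section proves Lemma~\ref{lem:once}.

\medskip
\noindent{\bf Two operations.}\quad
We build the partition from the root down. Every chord that we cut along will lie on a \emph{new} line, one that contains no site, no vertex of a chain, and no earlier chord. When a chord crosses a chain, we replace the chain by its two \emph{halves}, and call their common edge the \emph{base} of each. The \emph{objects} of a face are the uncut chains and the halves that overlap it. Every face $Q$ still to be processed will satisfy the following condition, as $B$ does.

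\begin{quotation}
\noindent [Invariant] \emph{The objects of $Q$ are pairwise disjoint. Each is either an uncut chain in the interior of $Q$, or a half that has its base in the relative interior of an edge of $Q$ and otherwise lies in the interior of $Q$.}
\end{quotation}

\begin{description}
\item[Detach.] Let $H$ be a half in $Q$. Apart from the base, its boundary is a path through the interior of $Q$ between two boundary points. This path divides $Q$ into $H$, which becomes a leaf, and a polygon $Q'$. The vertices of $Q'$ are those of $Q$ together with those of $H$, so $|Q'|\le|Q|+s$. The other objects are disjoint from $H$, so $Q'$ satisfies the invariant.

\item[Split.] Let $\sigma$ be a chord of $Q$, on a new line, that is disjoint from all halves in $Q$. Divide $Q$ into the two sides of $\sigma$. An uncut chain that meets $\sigma$ is monotone and interior to $Q$, so it meets the line of $\sigma$ in a single segment, which lies in the relative interior of $\sigma$. Each side receives one half of that chain, based on $\sigma$. The other objects are disjoint from $\sigma$, so both sides satisfy the invariant.
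\end{description}

Neither operation cuts a half or puts a site on the boundary of a face. It remains to choose the operations so that the faces have few vertices.

\medskip
\noindent{\bf Keeping the faces small.}\quad
We use the following version of the polygon cutting theorem; its short proof is in the appendix.

\begin{lemma}\label{lem:chord}
Let $P$ be a polygon in which no chord joins two vertices, and let $v$ of its vertices be marked. Then $P$ has a chord with at least $(v-2)/3$ marked vertices on each side. The line of the chord can be chosen to avoid any given finite set of points.
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
\draw[fill=black!40] (0,4.6)--(2,4.6)--(2,4.2)--(4.6,4.2)--(4.6,5)--(1.8,5)--(1.8,5.4)--(0,5.4)--cycle;
\draw[fill=black!40] (8,0.5)--(5,0.5)--(5,0.9)--(3,0.9)--(3,1.6)--(4.8,1.6)--(4.8,1.3)--(8,1.3)--cycle;
\draw[fill=black!40] (0,1.2) rectangle (1.6,2);
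\draw[fill=black!10] (2.2,2.8)--(3.2,2.8)--(3.2,2.3)--(5.5,2.3)--(5.5,3.2)--(2.9,3.2)--(2.9,3.6)--(2.2,3.6)--cycle;
\draw[thick] (0,0)--(8,0)--(8,3)--(6.5,3)--(6.5,6)--(0,6)--cycle;
\draw[very thick,dashed] (3.9,1.6)--(3.9,4.2);
\node at (4.35,3.7) {$\sigma$};
\begin{scope}[shift={(11,0)}]
\draw[fill=black!40] (0,1.2) rectangle (1.6,2);
\draw[fill=black!40] (2.2,2.8)--(3.2,2.8)--(3.2,2.3)--(3.9,2.3)--(3.9,3.2)--(2.9,3.2)--(2.9,3.6)--(2.2,3.6)--cycle;
\draw[thick] (0,0)--(8,0)--(8,0.5)--(5,0.5)--(5,0.9)--(3,0.9)--(3,1.6)--(3.9,1.6)--(3.9,4.2)--(2,4.2)--(2,4.6)--(0,4.6)--cycle;
\end{scope}
\begin{scope}[shift={(11.5,0)}]
\draw[fill=black!40] (3.9,2.3) rectangle (5.5,3.2);
\draw[thick] (3.9,1.6)--(4.8,1.6)--(4.8,1.3)--(8,1.3)--(8,3)--(6.5,3)--(6.5,6)--(0,6)--(0,5.4)--(1.8,5.4)--(1.8,5)--(4.6,5)--(4.6,4.2)--(3.9,4.2)--cycle;
\end{scope}
\end{tikzpicture}
\caption{The operations in Claim~\ref{cl:reduce}, shown on a small face. Left: a face with three halves (dark), an uncut chain (light), and the chord $\sigma$. Right: the faces left after detaching two halves and splitting along $\sigma$.}
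\label{fig:split}
\end{figure}

\begin{claim}\label{cl:reduce}
If $|Q|>8s$, we can detach at most two halves and then split, so that both sides of the split have fewer vertices than $Q$.
\end{claim}

\begin{proof}
Let $P$ be the polygon that would remain if we detached \emph{all} halves in $Q$. Every vertex of $P$ is a corner of $B$, a point of an earlier chord, or a vertex of a chain that has been cut. Two vertices on one vertical line thus belong to the same edge of $B$, the same earlier chord, or the same cut chain. That edge, chord, or chain contains the segment between them and misses the interior of $P$. Hence no chord of $P$ joins two vertices.

Mark the $v=|Q|$ vertices of $Q$, which are all vertices of $P$. Let $\sigma$ be a chord of $P$ given by Lemma~\ref{lem:chord}, on a new line. Only its endpoints can lie on halves in $Q$. Detach from $Q$ the at most two halves that contain them, leaving a face $Q'\supseteq P$; see Figure~\ref{fig:split}. The remaining halves are disjoint from $\sigma$, so $Q'$ coincides with $P$ near $\sigma$. Therefore $\sigma$ is a chord of $Q'$, and we may split along it.

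Each side of $\sigma$ in $P$ lies in the corresponding side in $Q'$. So each side in $Q'$ omits at least $(v-2)/3$ vertices of $Q'$, and gains the two endpoints of $\sigma$. Its number of vertices is at most
\[
(v+2s)-\frac{v-2}{3}+2,
\]
which is less than $v$ because $v>8s\ge 6s+8$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:once}]
Start from $B$. A face $Q$ with no objects is a leaf. To any other face we apply the first rule that fits, and recurse on the resulting faces other than detached halves.
\begin{description}
\item[(1)] If $|Q|>8s$, apply Claim~\ref{cl:reduce}.
\item[(2)] If $Q$ contains a half, detach it.
\item[(3)] Otherwise, split $Q$ along a chord, on a new line, that crosses an uncut chain.
\end{description}
Only rule~(2) passes a face with more vertices than $Q$ to the recursion, so every face on which we recurse has at most $9s$ vertices. The intermediate faces of rule~(1) then have at most $11s$.

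Give each uncut chain weight $2$ and each half weight $1$. Rules~(2) and~(3) recurse on faces whose objects have smaller total weight than those of $Q$. Rule~(1) recurses on faces with no larger weight and fewer vertices. Hence the process terminates. At that point each chain has been cut once, and both of its halves have become leaves.
\end{proof}

\section{Conclusion}

The proof separates two tasks that are interleaved in the arguments based on fences: deciding which rectangles pay for a loss, and constructing the partition. The factor $2$ is lost in a single step, when the links of one direction are discarded. Can both kinds of links be used together? The argument also gives no constant factor for weighted rectangles, since the one cut through a chain may hit its heaviest member.

\appendix
\section*{Appendix}
\subsection*{Proof of Lemma~\ref{lem:chord}}

\begin{proof}
Between each two consecutive $x$-coordinates of vertices of $P$, draw a vertical line that avoids the given points. Cut $P$ along all chords on these lines. Every chord separates $P$, so the resulting parts are the nodes of a tree whose edges are the chords.

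A part $T$ meets exactly one vertical line $\lambda$ that passes through vertices of $P$, and it consists of rectangles that stretch from $\lambda$ to the neighboring drawn lines. Since $T$ is connected, $T\cap\lambda$ is a single segment. This segment contains at most one vertical edge of $P$, because the gap between two consecutive ones would be a chord joining two vertices. So $T$ contains at most two vertices of $P$. Its other vertices are the endpoints of its chords, two per chord, and these are convex. Having at most two reflex vertices, $T$ has at most six convex ones, and thus at most three chords.

Direct each edge of the tree towards a side that contains at least $v/2$ marked vertices. A finite tree has a node $T$ with no outgoing edge. At least $v-2$ marked vertices lie beyond the at most three chords of $T$, so one of these chords has at least $(v-2)/3$ of them on its side away from $T$. It has at least $v/2$ on the side containing $T$.
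\end{proof}

\end{document}
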